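\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LP}{\mathfrak{LP}_d}
\newcommand{\ti}[1]{\widetilde{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Discrete reduction by stages via two-step variations]
{Discrete Lagrangian reduction by stages\\ via two-step variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Fern\'andez,
  Tori and Zuccalli on the reduction by stages of discrete
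  Lagrange--Poincar\'e systems. We describe a system by its Lagrangian
  and by the set of fixed-endpoint variations of its two-step paths,
  and we show that reduction replaces this set by its image. The
  existence of the residual symmetry and the isomorphism between the
  two-stage and the one-stage reductions then follow from the rule for
  taking images under a composite map.
\end{abstract}

\maketitle

\section{Introduction}

Reduction trades a mechanical system with symmetry for a dynamical
system on a smaller space. If the symmetry group $G$ has a normal
subgroup $H$, one may divide first by $H$ and then by $G/H$, and one
expects the same outcome as when dividing by $G$. For Lagrangian
systems in continuous time this was established by H.~Cendra,
J.~Marsden and T.~Ratiu~\cite{CMR}; see also M.~Berbel and
M.~Castrill\'on L\'opez~\cite{BC}. In discrete time, a setting that is
stable under reduction is provided by Lie groupoids, as in the work of
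A.~Weinstein~\cite{W} and of J.~C.~Marrero, D.~Mart\'in de Diego and
E.~Mart\'inez~\cite{MMM}.

A discrete counterpart of~\cite{CMR} was built by J.~Fern\'andez,
C.~Tori and M.~Zuccalli~\cite{FTZ}. They defined a category $\LP$ of
\emph{discrete Lagrange--Poincar\'e systems} (DLPS) and proved that,
under a compatibility condition on one discrete connection, the
two-stage reduction exists and is isomorphic in $\LP$ to the one-stage
reduction~\cite[Proposition~7.3 and Theorem~7.6]{FTZ}. They later
extended this theory to nonholonomic constraints~\cite{FTZ2}. We know
of no other proof of their theorem.

Besides a Lagrangian, a DLPS carries a \emph{chaining map}, which
tells how a variation at one time step affects the preceding step. Most
of the effort in~\cite{FTZ} goes into following this map through
formulas involving partial derivatives. This is how one checks there
that morphisms compose (Proposition~4.4), that a map completing a
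triangle of morphisms is a morphism (Lemma~4.5) and that the reduced
chaining map is $G/H$-equivariant (Proposition~7.3). The isomorphism
is then assembled from a diagram of iterated quotients (Lemma~7.5).

Our aim is to prove the same result, Theorem~\ref{thm:stages} below,
without any of those four steps. We replace the chaining map by a set
$\cV$ of pairs of tangent vectors, the fixed-endpoint variations of
paths with two steps. Diffeomorphisms that match the Lagrangians and
the sets $\cV$ are isomorphisms, and reduction replaces $\cV$ by its
image. Since the one-stage and the two-stage reduction maps have the
same fibers, the theorem follows at once.

The definitions are those of~\cite{FTZ}, whose results are numbered as
in the arXiv version. None of those results is assumed.
Lemma~\ref{le:upsilon} and the first two steps of
Proposition~\ref{prop:image} are elementary observations
from~\cite[Proposition~2.6 and Lemma~5.1]{FTZ}, which we prove
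again. Our point of view also has precedents. Variations of composable
pairs underlie the discrete Euler--Lagrange equations
of~\cite{W,MMM}. On algebroids, K.~Grabowska and
J.~Grabowski~\cite{GG} encode admissible variations in a relation on
the tangent bundle, and E.~Mart\'inez~\cite{Ma} obtains reduction from
the fact that morphisms carry admissible variations to admissible
variations. What we add is that this description, applied to $\LP$,
makes reduction by stages a statement about images of sets.

The paper is organized as follows. Section~\ref{sec:recollections}
recalls the map associated with a discrete connection.
Section~\ref{sec:DLPS} introduces the set $\cV$, and
Section~\ref{sec:reduction} shows how it behaves under
reduction. Section~\ref{sec:stages} proves the theorem. Basic material
on group actions is collected in Section~\ref{sec:appendix}.

\section{General recollections}
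\label{sec:recollections}

Manifolds are nonempty, and maps and actions are smooth. Actions are on
the left and are written by juxtaposition, as are their tangent
lifts. Square brackets denote orbits.

Given a fiber bundle $\phi:E\to M$, let $C'(E):=E\times M$ and define
$s,t:C'(E)\to M$ by
\[
  s(\epsilon,m):=\phi(\epsilon),\qquad t(\epsilon,m):=m.
\]
We use the letters $s$ and $t$ for every bundle. A Lie group $G$
\emph{acts on the fiber bundle} if it acts on $E$ and on $M$, the map
$\phi$ is equivariant and $\pi:M\to M/G$ is a principal $G$-bundle
(see Remark~\ref{rem:charts}). Then $G$ acts diagonally on $C'(E)$. It
also acts on the fiber bundle $E\times G\to M$ by
$g(\epsilon,w):=(g\epsilon,gwg^{-1})$. By Lemma~\ref{le:bundles}, the
quotient is a fiber bundle $\ti G_E:=(E\times G)/G\to M/G$, the
\emph{conjugate bundle}. Note that $\dim\ti G_E=\dim E$.

Discrete connections are due to M.~Leok, J.~Marsden and
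A.~Weinstein~\cite{LMW}. We describe them by their connection forms;
this is equivalent to the description by horizontal
submanifolds~\cite[Lemma~3.2 and Theorem~3.4]{FZ}.

\begin{definition}
  A \emph{discrete connection} on $\pi:M\to M/G$ is a map
  $\cA:M\times M\to G$ such that $\cA(m,m)=e$ and
  \begin{equation}\label{eq:connection}
    \cA(g_0m_0,g_1m_1)=g_1\,\cA(m_0,m_1)\,g_0^{-1}
    \quad\text{for all } g_0,g_1\in G.
  \end{equation}
  Its \emph{reduction map} $\Upsilon:C'(E)\to C'(\ti G_E)$ is
  \[
    \Upsilon(\epsilon,m):=
    \bigl([\epsilon,\cA(\phi(\epsilon),m)],[m]\bigr).
  \]
\end{definition}

Like~\cite{FTZ}, we write as if $\cA$ were defined on all of
$M\times M$. Smaller domains are treated in
Section~\ref{sec:domains}. Directly from the definition,
\begin{equation}\label{eq:st}
  s\circ\Upsilon=\pi\circ s,\qquad t\circ\Upsilon=\pi\circ t.
\end{equation}

\begin{lemma}\label{le:upsilon}
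  $\Upsilon$ is a surjective submersion whose fibers are the
  $G$-orbits.
\end{lemma}

\begin{proof}
  By~\eqref{eq:connection}, the map
  $(\epsilon,m)\mapsto(\epsilon,\cA(\phi(\epsilon),m),[m])$ from
  $E\times M$ to $E\times G\times(M/G)$ is equivariant, and it has the
  well-defined smooth inverse
  $(\epsilon,w,[m])\mapsto(\epsilon,w\,\cA(\phi(\epsilon),m)^{-1}m)$.
  The map $\Upsilon$ is this diffeomorphism followed by the projection
  onto the orbit space.
\end{proof}

\section{Discrete Lagrange--Poincar\'e systems}
\label{sec:DLPS}

\subsection{Systems and their two-step variations}

Two points $x=(\epsilon_0,m_1)$ and $y=(\epsilon_1,m_2)$ of $C'(E)$
form a \emph{composable pair} if $t(x)=s(y)$. These pairs form a
manifold $C''(E)\simeq E\times E\times M$.

\begin{definition}
  A \emph{DLPS} is a triple $\cM=(E,L,\cP)$, where $\phi:E\to M$ is a
  fiber bundle, $L:C'(E)\to\R$ is a function and the \emph{chaining
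  map} $\cP$ is a family of linear maps
  $\cP(x,y):T_{\epsilon_1}E\to\ker d\phi(\epsilon_0)$ depending
  smoothly on $(x,y)\in C''(E)$.
\end{definition}

Let $K:=\ker dt\subset TC'(E)$, so that
$K_y=T_{\epsilon_1}E\times\{0\}$. A chaining map gives linear maps
\[
  \widehat\cP(x,y):K_y\to T_xC'(E),\qquad
  \widehat\cP(x,y)(v,0):=\bigl(\cP(x,y)v,\,d\phi(v)\bigr).
\]
Looking at the two components, we see that a smooth family of linear
maps $B(x,y):K_y\to T_xC'(E)$, indexed by $C''(E)$, is of the form
$\widehat\cP$ if and only if
\begin{equation}\label{eq:chaining}
  ds\circ B(x,y)=0\quad\text{and}\quad dt\circ B(x,y)=ds|_{K_y}.
\end{equation}

\begin{definition}
  The set of \emph{two-step variations} of $\cM$ is the graph of
  $\widehat\cP$:
  \[
    \cV:=\bigl\{(\widehat\cP(x,y)\eta,\,\eta):
    (x,y)\in C''(E),\ \eta\in K_y\bigr\}
    \subset TC'(E)\times TC'(E).
  \]
\end{definition}

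These are the infinitesimal variations with fixed endpoints
of~\cite[Definition~3.5]{FTZ} for paths of two steps. A map $f$ acts
on pairs of tangent vectors, and hence on sets of such pairs, by
$f_*(\xi,\eta):=(df(\xi),df(\eta))$. The chain rule reads
$(f'\circ f)_*=f'_*f_*$.

\subsection{Categorical formulation}

Let $\cM=(E,L,\cP)$ and $\cM'=(E',L',\cP')$ be DLPSs. Primes mark the
objects attached to $\cM'$, and $D_1$ is the partial derivative along
$E$.

\begin{definition}[{\cite[Definition~4.1]{FTZ}}]
  A map $f=(f_1,f_2):C'(E)\to C'(E')$ is a \emph{morphism} in $\LP$
  from $\cM$ to $\cM'$ if
  \begin{itemize}
  \item[(M1)] $f$ is a surjective submersion,
  \item[(M2)] $D_1f_1$ is onto at every point,
  \item[(M3)] $D_1f_2=0$,
  \item[(M4)] $f$ sends composable pairs to composable pairs,
  \item[(M5)] $L=L'\circ f$, and
  \item[(M6)] for all $(x,y)\in C''(E)$ and $v\in T_{\epsilon_1}E$,
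    \[
      \cP'(f(x),f(y))\bigl(D_1f_1(y)v\bigr)
      =df_1(x)\bigl(\cP(x,y)v,\,d\phi(v)\bigr).
    \]
  \end{itemize}
  It is an \emph{isomorphism} if it has an inverse that is a morphism.
\end{definition}

\begin{lemma}\label{le:criterion}
  Let $f:C'(E)\to C'(E')$ be a map.
  \begin{enumerate}
  \item If $f_*\cV\subset\cV'$, then $f$ satisfies \textup{(M3)},
    \textup{(M4)} and \textup{(M6)}.
  \item If $f$ is a diffeomorphism, $L=L'\circ f$ and $f_*\cV=\cV'$,
    then $f$ is an isomorphism in $\LP$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The base points of the elements of $\cV$ are exactly the
  composable pairs, which gives (M4). As $t$ is onto, every $y$ is the
  second point of a composable pair, so the set of second entries of
  $\cV$ is $K$. Hence $df(K)\subset K'$, which is (M3). Finally, the
  inclusion says that
  $df(\widehat\cP(x,y)\eta)=\widehat{\cP'}(f(x),f(y))\,df(\eta)$, and
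  the $E'$-component of this identity is (M6).

  (2) Now the second entries give $df(K)=K'$, whence (M2). Thus $f$ is
  a morphism, and the same hypotheses hold for $f^{-1}$.
\end{proof}

\section{Reduction of discrete Lagrange--Poincar\'e systems}
\label{sec:reduction}

\subsection{Symmetry groups}

\begin{definition}
  A Lie group $G$ is a \emph{symmetry group} of $\cM=(E,L,\cP)$ if it
  acts on the fiber bundle $E\to M$, the function $L$ is invariant and
  $\cP(gx,gy)(gv)=g\,\cP(x,y)v$ for all $g$, $(x,y)$ and $v$.
\end{definition}

Since $d\phi$ is equivariant, the last condition says exactly that
\begin{equation}\label{eq:symmetry}
  g_*\cV=\cV\quad\text{for all } g\in G.
\end{equation}
By (F1) in Section~\ref{sec:appendix}, a closed subgroup of a symmetry
group is a symmetry group.

\subsection{The reduced system}

Let $G$ be a symmetry group of $\cM$, and let $\Upsilon$ be the
reduction map of a discrete connection $\cA$ on $M\to M/G$. The
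\emph{reduced system} $\cM/(G,\cA)$ of~\cite[Section~5.2]{FTZ} is the
DLPS $\cM'=(\ti G_E,L',\cP')$ whose Lagrangian and chaining map are
prescribed by the formulas (M5) and (M6) with $f=\Upsilon$. The next
result shows that this makes sense and describes the outcome.

\begin{proposition}\label{prop:image}
  There is exactly one such system $\cM'$, and its set of two-step
  variations is $\cV'=\Upsilon_*\cV$.
\end{proposition}

\begin{proof}
  The function $L'$ exists and is unique by Lemma~\ref{le:upsilon} and
  (F2). We construct $\cP'$ in three steps.

  (i) \emph{Composable pairs lift, uniquely up to $G$.} Let $(x',y')$
  be composable in $C'(\ti G_E)$ and choose preimages $x$ and $y$
  under $\Upsilon$. By~\eqref{eq:st} there is a unique $g$ with
  $t(x)=g\,s(y)$, and $(x,gy)$ is a composable lift of $(x',y')$. If
  $x$ and $y$ are given by local sections of $\Upsilon$, this lift
  depends smoothly on $(x',y')$. Since $G$ acts freely on $M$, any two
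  composable lifts differ by the action of a single element of $G$.

  (ii) \emph{$d\Upsilon$ maps $K_y$ isomorphically onto
  $K'_{\Upsilon(y)}$.} It maps one space into the other
  by~\eqref{eq:st}, and both have dimension $\dim E$. The kernel of
  $d\Upsilon(y)$ is the tangent space of the orbit $Gy$. As $t$ embeds
  this orbit in $M$, that kernel meets $K_y$ only in $0$.

  (iii) \emph{$\Upsilon_*\cV$ is a graph.} By~\eqref{eq:st}, its
  elements are based at composable pairs. If $(x,y)$ is a composable
  lift of $(x',y')$, then $\Upsilon_*$ carries the part of $\cV$ based
  at $(x,y)$ onto the graph of
  \[
    B(x',y'):=d\Upsilon(x)\circ\widehat\cP(x,y)\circ
    \bigl(d\Upsilon|_{K_y}\bigr)^{-1}.
  \]
  Because $g_*\cV=\cV$ and $\Upsilon_*g_*=\Upsilon_*$, every lift
  yields the same graph. So, by (i), $B$ is a well-defined smooth
  family with graph $\Upsilon_*\cV$. By~\eqref{eq:st}, the
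  identities~\eqref{eq:chaining} pass from $\widehat\cP$ to $B$.

  Therefore $B=\widehat{\cP'}$ for a chaining map $\cP'$, and
  $\cV'=\Upsilon_*\cV$. This $\cP'$ satisfies (M6) by
  Lemma~\ref{le:criterion}(1). By (i) and (ii), no other chaining map
  does.
\end{proof}

\section{Reduction in two stages}
\label{sec:stages}

Let $G$ be a symmetry group of $\cM=(E,L,\cP)$ and let $H\subset G$ be
a closed normal subgroup; write $\bar g$ for the class of $g$ in
$G/H$. As in~\cite{FTZ}, let $\cA^H$ be a discrete connection on
$M\to M/H$ such that
\begin{equation}\label{eq:compatible}
  \cA^H(gm_0,gm_1)=g\,\cA^H(m_0,m_1)\,g^{-1}
  \quad\text{for all } g\in G.
\end{equation}
Equivalently, the horizontal submanifold $\{\cA^H=e\}$ is
$G$-invariant, since $\cA^H(m_0,m_1)$ is the only $h\in H$ for which
$(m_0,h^{-1}m_1)$ is horizontal. Let $\cM^H:=\cM/(H,\cA^H)$, with
reduction map $\Upsilon^H$, Lagrangian $L^H$ and set of two-step
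variations $\cV^H$.

\subsection{Residual symmetry group}

The group $G$ acts on the fiber bundle $E\times H\to M$ by
$g(\epsilon,h):=(g\epsilon,ghg^{-1})$. By Lemma~\ref{le:bundles},
$G/H$ acts on the quotient bundle $\ti H_E\to M/H$.
Condition~\eqref{eq:compatible} gives
\begin{equation}\label{eq:equivariance}
  \Upsilon^H(gx)=\bar g\,\Upsilon^H(x)
  \quad\text{for all } g\in G,\ x\in C'(E).
\end{equation}

\begin{proposition}\label{prop:residual}
  $G/H$ is a symmetry group of $\cM^H$.
\end{proposition}

\begin{proof}
  We have $L^H(\bar g\,\Upsilon^H(x))=L(gx)=L^H(\Upsilon^H(x))$, so
  $L^H$ is invariant. Also,
  $\bar g_*\cV^H=\bar g_*\Upsilon^H_*\cV=\Upsilon^H_*g_*\cV=\cV^H$,
  which is~\eqref{eq:symmetry}.
\end{proof}

\subsection{Comparison with reduction by the full group}

Choose any discrete connections $\cA^G$ on $M\to M/G$ and $\cA^{G/H}$
on $M/H\to(M/H)/(G/H)$. Let
\[
  \cM^G:=\cM/(G,\cA^G),\qquad \cM^{G/H}:=\cM^H/(G/H,\cA^{G/H}),
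\]
and mark their reduction maps, Lagrangians and sets of two-step
variations with the same superscripts.

\begin{theorem}\label{thm:stages}
  There is a unique map
  $F:C'\bigl(\ti{G/H}_{\ti H_E}\bigr)\to C'(\ti G_E)$ such that
  \[
    F\circ\Upsilon^{G/H}\circ\Upsilon^H=\Upsilon^G.
  \]
  It is a diffeomorphism, and both $F$ and $F^{-1}$ are
  morphisms. Thus $F$ is an isomorphism in $\LP$ from $\cM^{G/H}$ to
  $\cM^G$.
\end{theorem}

\begin{proof}
  Let $\Theta:=\Upsilon^{G/H}\circ\Upsilon^H$. By
  Lemma~\ref{le:upsilon} and~\eqref{eq:equivariance},
  $\Theta(y)=\Theta(x)$ if and only if $\Upsilon^H(y)=\Upsilon^H(gx)$
  for some $g\in G$, that is, if and only if $y\in Gx$. So $\Theta$
  and $\Upsilon^G$ are surjective submersions with the same fibers. By
  (F2), $F$ exists, is unique and is a diffeomorphism.

  From $L^G\circ F\circ\Theta=L=L^{G/H}\circ\Theta$ we get
  $L^G\circ F=L^{G/H}$. By Proposition~\ref{prop:image},
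  \[
    F_*\cV^{G/H}=F_*\Upsilon^{G/H}_*\Upsilon^H_*\cV
    =\Upsilon^G_*\cV=\cV^G.
  \]
  Lemma~\ref{le:criterion}(2) completes the proof.
\end{proof}

The map of~\cite[Theorem~7.6]{FTZ} is defined as a composite of four
identifications, which act by
\[
  \Theta(x)\mapsto(G/H)\,\Upsilon^H(x)\mapsto(G/H)(Hx)\mapsto Gx
  \mapsto\Upsilon^G(x).
\]
Hence it is our $F$, and Theorem~\ref{thm:stages} contains the three
assertions made there.

The statement about dynamics~\cite[Theorem~7.7]{FTZ} also follows. A
\emph{path} is a sequence $x_0,\dots,x_{N-1}$ in $C'(E)$ whose
consecutive pairs are composable. Its \emph{variations with fixed
endpoints} are the sums of vectors $(0,\dots,0,\xi,\eta,0,\dots,0)$
with $(\xi,\eta)\in\cV$ based at a consecutive pair. The path is a
\emph{trajectory} if the differential of $\sum_kL(x_k)$ vanishes on
all of them.

\begin{corollary}
  If one of the paths $x_\cdot$, $\Upsilon^H(x_\cdot)$,
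  $\Theta(x_\cdot)$ and $\Upsilon^G(x_\cdot)$ is a trajectory of the
  corresponding system, so are the others. The map $F$ carries the
  third path to the fourth.
\end{corollary}

\begin{proof}
  Being a trajectory means that $dL(\xi)+dL(\eta)=0$ for all
  $(\xi,\eta)\in\cV$ based at consecutive pairs. By step (iii) of
  Proposition~\ref{prop:image}, a reduction map $\Upsilon$ sends these
  elements onto the corresponding ones for the reduced path, and
  $dL=dL'\circ d\Upsilon$. Apply this to the three reduction maps. The
  last assertion is $F\circ\Theta=\Upsilon^G$.
\end{proof}

\begin{remark}
  The equality in Proposition~\ref{prop:image} is special to
  reduction. Let $\cM$ be the system on the identity bundle of $(0,1)$
  with $L=0$ and $\cP=0$. Let $\cM_c$ be the system on the bundle
  $(-1,1)\to\{\mathrm{pt}\}$ with zero Lagrangian whose chaining map
  is multiplication by a function $c(u,u')$. The map
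  $f(q_0,q_1)=q_1-q_0$ is a morphism from $\cM$ to $\cM_c$ whenever
  $c=-1$ on $\{|u+u'|<1\}$. For two different such functions $c$, the
  identity of $(-1,1)$ completes a triangle of morphisms but is not a
  morphism. So~\cite[Lemma~4.5]{FTZ} needs an extra hypothesis, such
  as the lifting of composable pairs. That property holds for the maps
  to which the lemma is applied in the proof
  of~\cite[Theorem~7.6]{FTZ}.
\end{remark}

\subsection{Domains of the discrete connections}
\label{sec:domains}

In general, a discrete connection on a principal $G$-bundle is defined
only on a $(G\times G)$-invariant open neighborhood of the
diagonal~\cite{FZ}. Assume, as in~\cite[Lemma~7.2]{FTZ}, that the
domain of $\cA^H$ is invariant under the diagonal action of $G$. Let
$X\subset C'(E)$ be the set where both $\Upsilon^G$ and $\Theta$ are
defined. It is open, it is $G$-invariant by~\eqref{eq:equivariance},
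and $t(X)=M$ because it contains all the points
$(\epsilon,\phi(\epsilon))$.

The results above hold with the four phase spaces replaced by the open
sets $X$, $\Upsilon^H(X)$, $\Theta(X)$ and $\Upsilon^G(X)$, all points
and composable pairs being taken in these sets. Only three places need
a comment. In Lemma~\ref{le:upsilon}, the same formulas give an
equivariant diffeomorphism between invariant open subsets. In step (i)
of Proposition~\ref{prop:image}, the point $gy$ stays in the phase
space by invariance. In Lemma~\ref{le:criterion} we used that $t$ is
onto; this holds on $X$ and passes to its images by~\eqref{eq:st}.

\section{Appendix}
\label{sec:appendix}

\subsection{Group actions on manifolds}

We use two textbook facts; see~\cite[Theorem~1.11.4]{DK}
and~\cite[Theorems~4.26, 4.30, 4.31 and~21.10]{Lee}.

\begin{itemize}
\item[(F1)] An action of $G$ on $N$ is free and proper if and only if
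  $N/G$ is a manifold and $N\to N/G$ is a principal $G$-bundle. In that
  case $g$ depends smoothly on the pair $(n,gn)$. Freeness and
  properness are inherited by closed subgroups of $G$, and by any
  $G$-manifold with an equivariant map to $N$.
\item[(F2)] A surjective submersion $p$ has smooth local sections, and
  a smooth map that is constant on its fibers equals $f\circ p$ for a
  unique map $f$, which is smooth. Hence two surjective submersions
  with the same fibers differ by a unique diffeomorphism.
\end{itemize}

\subsection{Group actions on bundles}

\begin{lemma}\label{le:bundles}
  Let $G$ act on the fiber bundle $\phi:E\to M$ and let $H\subset G$
  be a closed normal subgroup, possibly $G$ itself. Then $E/H\to M/H$
  is a fiber bundle, on which $G/H$ acts by
  $\bar g[\epsilon]:=[g\epsilon]$ and $\bar g[m]:=[gm]$.
\end{lemma}

\begin{proof}
  The quotients are manifolds by (F1). Let $Z$ be the fiber of
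  $\phi$. Around any point of $M/G$, take a local section
  $\sigma:S\to M$ with image in an open set over which $\phi$ is
  trivial. This gives a diffeomorphism
  $\theta:S\times Z\to\phi^{-1}(\sigma(S))$ covering $\sigma$. The maps
  \[
    (g,r)\mapsto g\,\sigma(r),\qquad (g,r,z)\mapsto g\,\theta(r,z)
  \]
  are diffeomorphisms onto $U:=\pi^{-1}(S)$ and $\phi^{-1}(U)$; the
  inverse of the second sends a point $\epsilon$ over $g\sigma(r)$ to
  $(g,\theta^{-1}(g^{-1}\epsilon))$. They identify $\phi$ over $U$
  with the projection $G\times S\times Z\to G\times S$, where $G$ acts
  by left multiplication on the first factor. Dividing by $H$ gives
  the projection $(G/H)\times S\times Z\to(G/H)\times S$, with the
  analogous action of $G/H$. So $E/H\to M/H$ is an equivariant fiber
  bundle and $M/H\to M/G$ is a principal $G/H$-bundle.
\end{proof}

\begin{remark}\label{rem:charts}
  In~\cite[Definition~9.14]{FTZ}, an action on a fiber bundle must
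  also be free on $E$ and admit equivariant trivializations over
  invariant open sets, for some action on the fiber. The proof above
  shows that both conditions are automatic, with the trivial action on
  the fiber. The two definitions therefore agree.
\end{remark}

\end{document}
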